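\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remar}[prop]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ban}{Ban}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\GQ}{G_{\Qp}}
\newcommand{\IQ}{I_{\Qp}}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathfrak C}
\newcommand{\mm}{\mathfrak m}
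\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\lie}{\mathfrak g}
\newcommand{\cV}{\check{\mathbf V}}
\newcommand{\PP}{\mathbf P}
\newcommand{\Eins}{\mathbf 1}
\newcommand{\st}{\mathrm{st}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cris}{\mathrm{cr}}
\newcommand{\trho}{\tilde\rho}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{Breuil--M\'ezard cycles as Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the geometric Breuil--M\'ezard conjecture for $\GL_2(\Qp)$, for $p\ge5$ and residual representations with scalar endomorphisms. It uses Colmez's correspondence, but neither patching nor the structure theory of blocks.
\end{abstract}
\maketitle
\tableofcontents

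\section{Introduction}

Fix a prime $p\ge5$ and a finite extension $L$ of $\Qp$, and write $\OO$, $\varpi$, $k$ for its valuation ring, a uniformizer and the residue field. Throughout, $\rho:\GQ\to\GL_2(k)$ is continuous with $\End_{\GQ}(\rho)=k$, and $R_\rho$ is its universal deformation ring. A maximal ideal $\nn$ of $R_\rho[1/p]$ gives a representation $\rho_\nn$ over a finite extension $\kappa(\nn)$ of $L$. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$, and $\omega$ is its reduction.

A $p$-adic Hodge type consists of integers $\mathbf w=(a,b)$ with $a<b$, an inertial type $\tau:\IQ\to\GL_2(L)$, and a lift $\psi:\GQ\to\OO^\times$ of $\det\rho$ with $\psi|_{\IQ}=\varepsilon^{a+b}\det\tau$. In the appendix to \cite{BM}, Henniart attaches to $\tau$ absolutely irreducible smooth representations $\sigma(\tau)$ and $\sigma^{\cris}(\tau)$ of $K=\GL_2(\Zp)$. An infinite dimensional absolutely irreducible smooth representation of $G=\GL_2(\Qp)$ contains the first exactly when its Langlands parameter restricts to $\tau$, and the second exactly when the monodromy vanishes as well. The multiplicity is then one. For scalar $\tau$ they are twists of the Steinberg and the trivial representation of $\GL_2(\mathbb F_p)$, and otherwise they coincide. Put
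\[
W=\Sym^{b-a-1}L^2\otimes{\det}^a,\quad \sigma(\mathbf w,\tau)=\sigma(\tau)\otimes W,\quad \sigma^{\cris}(\mathbf w,\tau)=\sigma^{\cris}(\tau)\otimes W.
\]
Let $V$ be $\sigma(\mathbf w,\tau)$ (resp.\ $\sigma^{\cris}(\mathbf w,\tau)$). Leaving $\psi$ understood, we say that $\nn$ is \emph{of type $V$} if $\rho_\nn$ is potentially semi-stable (resp.\ potentially crystalline) with weights $\mathbf w$, inertial type $\tau$ and determinant $\psi$. For an irreducible smooth $k$-representation $\sigma$ of $K$, let $m_\sigma(V)$ be its multiplicity in the reduction of a $K$-stable lattice in $V$.

For a finitely generated $R_\rho$-module $M$ of dimension at most one we write $z_1(M)=\sum\ell(M_\pp)\,\pp$, summing over the primes with $\dim R_\rho/\pp=1$. Cycles are ordered coefficientwise. We call $\rho$ \emph{non-generic} if $\rho\cong\mat{\omega}{*}{0}{1}\otimes\chi$ for a character $\chi$, and \emph{generic} otherwise.

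\begin{thm}\label{main}
\begin{itemize}
\item[(i)] For each $V$ as above there is a reduced $\OO$-flat quotient $R(V)$ of $R_\rho$, zero or equidimensional of dimension $2$, such that the maximal ideals of $R(V)[1/p]$ are exactly those of type $V$.
\item[(ii)] There are one dimensional cycles $z(\sigma,\rho)$ of $R_\rho$, not depending on $(\mathbf w,\tau,\psi)$, such that for every $V$
\[
z_1(R(V)/\varpi)=\sum_\sigma m_\sigma(V)\,z(\sigma,\rho).
\]
\item[(iii)] Let $\beta$ be Colmez's \emph{atome automorphe} attached to $\rho$. Then $z(\sigma,\rho)\ne0$ if and only if $\Hom_K(\sigma,\beta)\neq0$. A non-zero $z(\sigma,\rho)$ has Hilbert--Samuel multiplicity $2$ if $\rho$ is non-generic and peu ramifi\'e and $\sigma$ is a twist of $\Sym^{p-1}k^2$. It has multiplicity $1$ otherwise.
\end{itemize}
\end{thm}

This is the main theorem of Pa\v{s}k\=unas \cite{PasBM}. It implies the conjecture of Breuil and M\'ezard \cite{BM}. The rings in (i) were first constructed by Kisin \cite{KisPst}, and the use of cycles goes back to Emerton and Gee \cite{EG}. Kisin \cite{KisFM} proved the conjecture for generic $\rho$ by combining Colmez's functor with patching. Tung's proof \cite{Tung}, which covers every $\rho$ for $p>2$, also rests on patching. The proof in \cite{PasBM} uses instead the structure theory of \cite{PasImage}, together with a case by case study of self-extensions of Banach space representations, completed by Dospinescu \cite{DosExt}. The treatment of supercuspidal types by Colmez, Dospinescu and Nizio{\l} \cite{CDN} relies on \cite{PasImage} and \cite{DosExt} as well.

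All these proofs use Colmez's correspondence and the description of the locally algebraic vectors in it, whose supercuspidal case involves a global argument of Emerton. We use these too, and state what we need in \S\ref{prelim}. We do not use patching or the theorems of \cite{PasImage}, \cite{PasBM}, \cite{DosExt} and \cite{KisPst}. To treat one dimensional $V$ and $\sigma$ we also quote classical facts in weight two: Fontaine--Laffaille theory, Fontaine's ramification bound, and Savitt's lifts of one tame type.

Our starting point is that of \cite{PasBM}: take a family $N$ of representations of $G$ over the deformation ring, and study the coinvariants of $N\otimes V$. Much of the work there goes into making this an exact functor. We give up exactness and define $z(\sigma,\rho)$ as the alternating sum of the cycles of all the homology groups of $N\otimes\sigma$. Additivity is then automatic, and higher homology has to be controlled only in characteristic zero. There the representations killed by Colmez's functor have no homology once $\dim V>1$. So $N$ need not be projective or flat, and a formal construction provides it for all $\rho$ at once. In characteristic $p$ we need only an upper bound in degree zero. We get it by applying Colmez's functor to compact inductions, an idea of Kisin \cite{KisFM}.

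As in \cite{PasBM}, one must also show that the coinvariants are generically reduced, by bounding tangent spaces. Proposition \ref{dR} does this for all types at once. It is a form of one implication in the main theorem of \cite{DosExt}. Its proof uses the Casimir operator in the manner of Dospinescu \cite{DosInf}, but replaces the Kirillov model and the explicit reciprocity law by a countability argument. Derived tensor products with Colmez's family are also central to the categorical correspondence of Dotto, Emerton and Gee \cite{DEG}, and our use of the acyclicity lemma resembles that of Calegari and Geraghty \cite{CG}.

The commutative algebra is isolated in \S\ref{general}. Its hypotheses are checked in characteristic zero in \S\ref{setup} and in characteristic $p$ in \S\ref{input}. Theorem \ref{main} is deduced in \S\ref{conj}.

\section{Generalities}\label{general}

Let $H$ be a compact $p$-adic analytic group without elements of order $p$. By theorems of Lazard and Serre, $\Lambda=\OO\br H$ is noetherian of finite global dimension. Let $(R,\mm)$ be a complete local noetherian flat $\OO$-algebra with residue field $k$. Let $N$ be a finitely generated $R\br H$-module, made into a right module by inversion on $H$. For a $\Lambda$-module $\xi$ put
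\[
M_i(\xi)=\Tor_i^\Lambda(N,\xi).
\]
Choose a resolution $F_\bullet$ of $N$ by finite free $R\br H$-modules. Being a product of copies of $\Lambda$, the ring $R\br H$ is $\Lambda$-flat, so $F_\bullet\otimes_\Lambda\xi$ computes the $M_i(\xi)$. In particular they are finitely generated over $R$ when $\xi$ is finitely generated over $\OO$. In this section we assume:
\begin{itemize}
\item[(D)] $\dim M_0(\sigma)\le1$ for every irreducible smooth $k$-representation $\sigma$ of $H$.
\end{itemize}

\begin{lem}\label{dim}
If $\xi$ has finite cardinality, then $\dim M_i(\xi)\le1$ for all $i$.
\end{lem}
\begin{proof}
There are finitely many $\sigma$, so we can choose $f\in\mm$ such that every $M_0(\sigma)/f$ is finite. By the topological Nakayama lemma $N/fN$ is finitely generated over $\Lambda$. Hence $N$ is finitely generated over $\OO\br x\br H$, where $x$ acts by $f$. The preceding discussion, with $\OO\br x$ in place of $R$, shows that $M_i(\xi)$ is finitely generated over $\OO\br x$. It is killed by a power of $\varpi$, so $M_i(\xi)/f$ is finite.
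\end{proof}

For finite $\xi$ we may thus define a cycle, additive in short exact sequences, by
\begin{equation}\label{defz}
z(\xi)=\sum_i(-1)^i z_1(M_i(\xi)).
\end{equation}
Let $V$ be a continuous finite dimensional $L$-representation of $H$ and $\Theta$ a stable lattice. Let $m_\sigma$ be the multiplicity of $\sigma$ in $\Theta/\varpi$. Let $\Sigma$ be the set of maximal ideals of $R[1/p]$ in the support of $M_0(V)$, and let $R(V)$ be the image of $R$ in $\prod_{\nn\in\Sigma}\kappa(\nn)$. This ring is reduced and $\OO$-flat. As $R[1/p]$ is Jacobson, $\Sigma$ is the set of maximal ideals of $R(V)[1/p]$. We write $R_\nn$ for the localization of $R[1/p]$ at $\nn$.

\begin{thm}\label{formal}
Suppose that, besides \textup{(D)}, the following hold.
\begin{itemize}
\item[(a)] For all maximal ideals $\nn$ of $R[1/p]$ outside a finite set disjoint from $\Sigma$, the ring $R_\nn$ is regular of dimension $3$ and $\kappa(\nn)\otimes_RF_\bullet\otimes_\Lambda V$ is exact in degrees $\ge3$.
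\item[(b)] For all but finitely many $\nn\in\Sigma$, the module $M_0(V)_\nn$ is isomorphic to a quotient ring of $R_\nn$ of embedding dimension at most one.
\end{itemize}
Then $R(V)$ is zero or equidimensional of dimension $2$, and
\begin{equation}\label{key}
z_1(R(V)/\varpi)=\sum_\sigma m_\sigma z(\sigma)\le\sum_\sigma m_\sigma z_1(M_0(\sigma)).
\end{equation}
\end{thm}
\begin{proof}
There are exact sequences
\begin{equation}\label{uct}
0\to M_i(\Theta)/\varpi\to M_i(\Theta/\varpi)\to M_{i-1}(\Theta)[\varpi]\to0.
\end{equation}
By Lemma \ref{dim}, $M_i(\Theta)/\varpi$ has dimension at most one, and hence so does the $R[1/p]$-module $M_i(V)$.

Let $\nn$ be as in (a). The minimal complex of free $R_\nn$-modules equivalent to $(F_\bullet\otimes_\Lambda V)_\nn$ lives in degrees $0,1,2$, and its homology is supported in codimension at least $2$. Recall the acyclicity lemma \cite{PS}: over a local ring of depth at least $2$, a complex of finite free modules in degrees $0,1,2$ whose higher homology has finite length has no higher homology. Applying it at a minimal prime of the support of $M_1(V)_\nn\oplus M_2(V)_\nn$, we see that $M_i(V)_\nn=0$ for $i>0$. So $M_0(V)_\nn$ has projective dimension at most $2$, and has positive depth if $\nn\in\Sigma$. Thus the support of $M_0(V)$ has no isolated points, which gives the first assertion.

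Let $\pp$ be a prime of $R$ with $\varpi\notin\pp$ and $\dim R/\pp=2$. It lies in infinitely many $\nn$, so $M_i(\Theta)_\pp=0$ for $i>0$. The rings in (b) have dimension one, so they are discrete valuation rings. Hence $M_0(\Theta)_\pp$ has length one if $\pp\in\Spec R(V)$, and it is zero otherwise.

For a finitely generated $R$-module $M$ with $\dim M/\varpi\le1$, put $\partial M=z_1(M/\varpi)-z_1(M[\varpi])$. This is additive by the snake lemma. Filtering $M$ by quotients of $R$ by primes gives $\partial M=\sum_\pp\ell(M_\pp)\,z_1(R/(\pp,\varpi))$, with $\pp$ as in the last paragraph. By \eqref{uct},
\[
\sum_\sigma m_\sigma z(\sigma)=z(\Theta/\varpi)=\sum_i(-1)^i\partial M_i(\Theta)=\partial M_0(\Theta)=z_1(R(V)/\varpi).
\]
The inequality holds because $\partial M_0(\Theta)\le z_1(M_0(\Theta/\varpi))$ and $M_0$ is right exact.
\end{proof}

\section{Preliminaries on Colmez's functor}\label{prelim}

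Let $Z$ be the centre of $G$, let $B$ be the upper triangular subgroup, and put $g_0=\mat01p0$. The group $\SL_2(\Qp)$ is generated by $\SL_2(\Zp)$ and its conjugate by $g_0$. From now on
\[
H=\{g\in K:(\det g)^{p-1}=1\}.
\]
Then $K$ is the direct product of $H$ and the central subgroup $1+p\Zp$. Since $p\ge5$, $H$ has no element of order $p$. The irreducible smooth $k$-representations of $K$, and of $H$, are the $\sigma_{r,m}=\Sym^rk^2\otimes\det^m$ with $0\le r\le p-1$ and $m\in\mathbb Z/(p-1)$. Each of them is the reduction of $\tilde\sigma_{r,m}=\sigma^{\cris}((m,m+r+1),\Eins\oplus\Eins)$.

We identify characters of $\GQ$ and of $\Qp^\times$ so that $\varepsilon(x)=x|x|$. We write $\mu_c$ for the unramified character with $\mu_c(p)=c$, and $\omega_2$ for a fundamental character of niveau $2$.

The ring in Theorem \ref{main}(i) can only be the image of $R_\rho$ in the product of the $\kappa(\nn)$ of type $V$. This image commutes with finite extensions of $L$. Moreover (ii) forces $z(\sigma,\rho)=z_1(R(\tilde\sigma)/\varpi)$ whenever the central character of $\sigma$ agrees with $\omega^{-1}\det\rho$, and for the other $\sigma$ we take $z(\sigma,\rho)=0$. We may therefore enlarge $L$ whenever convenient. After a twist we may also assume that $(\det\rho)(p)=1$, and that $\chi=1$ if $\rho$ is non-generic.

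Fix $\psi$ and put $\zeta=\psi\varepsilon^{-1}$. Let $\CC$ be the category of Pontryagin duals $\pi^\vee$ of the smooth, locally finite, $\OO$-torsion representations $\pi$ of $G$ with central character $\zeta$. Let $\Ban$ be the category of unitary $L$-Banach space representations of $G$ with central character $\zeta$ whose unit ball has a reduction of finite length. The $\pi$ of finite length, and hence the objects of $\Ban$, are admissible \cite{BL,BrMod}.

We normalize Colmez's functor $\mathbf V$ of \cite{Col} as in \cite{PasBM}. Thus $\cV(\pi^\vee)=\mathbf V(\pi)^\vee\otimes\psi$ for $\pi$ of finite length, and $\cV$ is extended to $\CC$ by projective limits. It is exact, covariant and $\OO$-linear, and is compatible with twists and extension of scalars. For $\Pi\in\Ban$ we define $\cV(\Pi)$ by applying $\cV$ to the unit ball of the dual $\Pi^*$ and inverting $p$. The objects killed by $\cV$ are those on which $\SL_2(\Qp)$ acts trivially, and we call them \emph{small}. In $\Ban$ they are the finite dimensional objects. Among the objects of finite length in $\CC$ they are the finite ones.

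We use the following five facts.

\medskip\noindent
\textbf{(C1)} \cite[Thm.~III.4]{CD}. The functor $\cV$ is fully faithful on the quotient of the category of finite length objects of $\CC$ by the small ones, and its essential image is stable under subquotients. The same holds, contravariantly, for $\Ban$. In the latter case Colmez's construction $\trho\mapsto\Pi(\trho)$ is a functor from the image to $\Ban$ which induces an exact quasi-inverse.

\medskip\noindent
\textbf{(C2)} \cite{Col}, \cite[Thm.~0.1]{KisDef}. Every two dimensional representation of $\GQ$ with determinant $\psi$ over a finite extension of $L$ lies in $\cV(\Ban)$. If $\delta_1\delta_2=\psi$, then $\cV$ sends the continuous induction $\Ind_B^G(\delta_1\otimes\delta_2\varepsilon^{-1})$ to $\delta_1$.

\medskip\noindent
\textbf{(C3)} \cite{BL,BrMod,Col}; see \cite[\S1.5]{KisFM} for the last assertion. Let $\sigma=\sigma_{r,m}$ have central character $\zeta\bmod\varpi$, and let $p\in Z$ act trivially on it. Then $\End_G(\cInd_{KZ}^G\sigma)=k[T]$. For $\lambda\in k$ and $j\ge1$ the representation
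\[
\pi_j(\sigma,\lambda)=(\cInd_{KZ}^G\sigma)/(T-\lambda)^j
\]
has finite length, and $\pi_1(\sigma,\lambda)$ is irreducible unless $r\in\{0,p-1\}$ and $\lambda=\pm1$. The space $\Hom_K(\sigma,\pi_1(\sigma,0))$ is a line. The representation $\cV(\pi_1(\sigma,0)^\vee)$ is absolutely irreducible, has determinant $\det\rho$, and restricts to $\omega^m\otimes(\omega_2^{r+1}\oplus\omega_2^{p(r+1)})$ on inertia. For $\lambda\ne0$ the module $\cV(\pi_j(\sigma,\lambda)^\vee)$ is free of rank one over $k[T]/(T-\lambda)^j$, with Galois action $\omega^m\mu_{1/T}$.

\medskip\noindent
\textbf{(C4)} \cite[Thm.~VI.6.50]{Col}, \cite[Thm.~3.3.22]{Em}; see also \cite[\S1]{CDP}. Let $\trho$ be absolutely irreducible of dimension two and determinant $\psi$. Then $\Pi(\trho)$ has non-zero locally algebraic vectors if and only if $\trho$ is de Rham with distinct weights $a<b$. They then form a representation $\pi\otimes W$. Here $\pi$ corresponds to the Weil--Deligne representation of $\trho$ under the classical correspondence, a one dimensional $\pi$ being replaced by the principal series of which it is a quotient.

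\medskip\noindent
\textbf{(C5)} \cite[Prop.~VI.7, Cor.~VI.12]{CD}, recalled in \cite[\S2.2]{DosExt}. Let $\trho\in\cV(\Ban)$, and let $D$ be the $(\varphi,\Gamma)$-module of $\trho\otimes\zeta^{-1}$ over the Robba ring in a variable $X$. Then $D$ is the space of sections over $\Zp$ of a $G$-equivariant sheaf on $\PP^1(\Qp)$ with central character $\zeta^{-1}$. The global sections are $D\boxtimes\PP^1=D\oplus g_0D$. The matrices $\mat p001$, $\mat{\Zp^\times}001$ and $\mat1101$ act on $D$ by $\varphi$, $\Gamma$ and $1+X$. The action of $G$ differentiates to a continuous action of its Lie algebra, which preserves $D$. There is an exact sequence, equivariant for both actions and functorial in $\trho$,
\begin{equation}\label{sheaf}
0\to(\Pi(\trho)^\an)^*\to D\boxtimes\PP^1\to(\Pi')^\an\to0,
\end{equation}
where $\Pi'$ is an admissible Banach space representation and $\an$ denotes locally analytic vectors.

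\section{The family and its fibres}\label{setup}

Let $R^\psi$ be the quotient of $R_\rho$ on which the determinant is $\psi$. Let $(R,\mm)$ be the largest reduced $\OO$-flat quotient of $R^\psi$. For an $R^\psi$-algebra $A$ we write $\rho_A$ for the induced representation.

\begin{prop}\label{family}
There is an object $N$ of $\CC$ with a continuous action of $R$ such that
\begin{itemize}
\item[(i)] $\cV(N)\cong\rho_R$ as $R[\GQ]$-modules;
\item[(ii)] $N^\vee$ has no non-zero vector fixed by $\SL_2(\Qp)$;
\item[(iii)] $\beta_0=(N/\mm N)^\vee$ has finite length, and $N$ is finitely generated over $R\br H$.
\end{itemize}
\end{prop}
These are the conditions (N0)--(N2) of \cite{PasBM}, where it is remarked that (iii) follows from the other two.
\begin{proof}
The kernels of the maps $R\to\kappa(\nn)$ intersect in zero. By compactness each $\mm^j$ contains a finite intersection of them. Hence $\rho_{R/\mm^j}$ is a quotient of a lattice in a finite sum of representations $\rho_\nn$. By (C1) and (C2) it equals $\cV(N_j)$ for some $N_j$ of finite length. Passing to a subquotient, we may assume that $N_j$ has no non-zero small subobject or quotient. Morphisms between such objects are the same in $\CC$ and in the quotient category. So (C1) provides an action of $R/\mm^j$ on $N_j$ and $R$-linear maps $N_{j+1}\to N_j$. These maps have small cokernels and are therefore onto. The limit $N=\varprojlim N_j$ satisfies (i) and (ii).

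By exactness $\cV(\beta_0^\vee)=\rho$. Thus $\beta_0$ has a subrepresentation $\pi$ of finite length such that $\SL_2(\Qp)$ acts trivially on $\beta_0/\pi$. By (ii), $\beta_0/\pi$ embeds into $H^1(\SL_2(\Qp),\pi)$. Let $K_1,K_2$ be two compact open subgroups generating $\SL_2(\Qp)$. The kernel of the restriction map to $H^1(K_1,\pi)\oplus H^1(K_2,\pi)$ is a subquotient of $\pi^{K_1\cap K_2}$. As $\pi$ is admissible, both the kernel and the target are finite. Hence $\beta_0$ has finite length. It is then admissible, and Nakayama's lemma completes the proof.
\end{proof}

We apply \S\ref{general} to this $N$. When $L$ is enlarged we extend scalars in $N$.

\begin{remar}\label{twist}
Any other lift of $\det\rho$ is $\psi\eta^2$ with $\eta\equiv1\pmod\varpi$. Twisting by $\eta$ identifies $R^{\psi\eta^2}$ with $R^\psi$, by a map which is the identity on their common special fibre. For $\psi\eta^2$ we use the family $N\otimes\eta^{-1}\circ\det$. Since $\eta\circ\det$ is trivial on $H$, the $R_\rho$-modules $M_i(\sigma)$ do not depend on $\psi$.
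\end{remar}

For the rest of this section $V$ is $\sigma(\mathbf w,\tau)$ or $\sigma^{\cris}(\mathbf w,\tau)$, and \emph{we assume that $\dim V>1$}. Its central character is $\zeta|_{\Zp^\times}$. Put $n=b-a=\dim W$. Let $\lie=\mathfrak{sl}_2$, with its usual basis $u^+,h,u^-$, and let $J\subset U(\lie)$ be the annihilator of $W$. This ideal is stable under conjugation by $G$ and contains $(u^+)^n$. In (C5), $u^+$ acts on $D$ as multiplication by $t=\log(1+X)$.

\subsection{Specialization}

\begin{lem}\label{small}
If $\SL_2(\Zp)$ acts trivially on a compact $\Lambda$-module $Y$, then $\Tor_i^\Lambda(Y,V)=0$ for all $i$.
\end{lem}
\begin{proof}
The index of $\SL_2(\Zp)$ in $H$ is prime to $p$, so the group in question is a summand of $Y\otimes_\OO H_i(\SL_2(\Zp),V)$. Write $V=V_{\mathrm{sm}}\otimes W$. By Lazard's comparison theorem \cite{Laz}, $H_i(\SL_2(\Zp),V)$ is dual to the $\SL_2(\Zp)$-invariants of $V_{\mathrm{sm}}^*\otimes H^i(\lie,W^*)$. If $n>1$, the second factor vanishes. If $n=1$, the action on the second factor is trivial, and the first has no invariants because it is absolutely irreducible of dimension $>1$ under $K$.
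\end{proof}

Consequently the functors $\Pi\mapsto\Tor_i^\Lambda(\Pi^*,V)$ factor through the quotient of $\Ban$ by the small objects. For $i=0$ the dual of this space is $\Hom_H(V,\Pi)=\Hom_K(V,\Pi)$.

\begin{lem}\label{fibre}
Let $A$ be a quotient of $R[1/p]$ of finite dimension over $L$. Then the $A$-module $A\otimes_RM_0(V)$ is the $L$-dual of $\Hom_K(V,\Pi(\rho_A))$. The complex $A\otimes_RF_\bullet\otimes_\Lambda V$ is exact in degrees $\ge3$.
\end{lem}
\begin{proof}
Let $A^0$ be the image of $R$ in $A$. The complex $A^0\otimes_RF_\bullet$ consists of free $\Lambda$-modules, and its homology is $\Tor_j^R(A^0,N)$. Resolving $A^0$ instead, we see that these are objects of $\CC$ which $\cV$ sends to $\Tor_j^R(A^0,\rho_R)$. So they are small for $j>0$. For $j=0$, inverting $p$ gives the dual of an object of $\Ban$ which $\cV$ sends to $\rho_A$. The hyperhomology spectral sequence, Lemma \ref{small} and (C1) now give $A$-linear isomorphisms
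\[
H_i(A\otimes_RF_\bullet\otimes_\Lambda V)\cong\Tor_i^\Lambda(A^0\otimes_RN,V)\cong\Tor_i^\Lambda(\Pi(\rho_A)^*,V).
\]
The case $i=0$ is the first assertion.

The group $H$ is an orientable Poincar\'e duality group of dimension $3$ \cite{Laz}. So the last term vanishes for $i>3$ and equals $\Hom_H(V^*,\Pi(\rho_A)^*)$ for $i=3$. Locally analytic vectors are dense, so \eqref{sheaf} embeds $\Pi(\rho_A)^*$ into $D\oplus g_0D$. The image of $V^*$ there is killed by $J$. But $t^n$ is injective on $D$, so $J$ kills no non-zero vector of $D$, nor of $g_0D$.
\end{proof}

\subsection{Locally algebraic vectors}

\begin{lem}\label{countable}
Let $\Pi$ be an admissible Banach space representation of $G$ with a central character. Then the homology and cohomology of $\lie$ with values in $\Pi^\an\otimes W$ have at most countable dimension over $L$.
\end{lem}
\begin{proof}
Resolve the admissible $H$-representation $\Pi\otimes W$ by finite sums of copies of the space of continuous functions on $H$. Passing to locally analytic vectors is exact \cite[Thm.~7.1]{ST}, so $\Pi^\an\otimes W$ has a resolution by finite sums of copies of $C^\an(H,L)$. By the Poincar\'e lemma \cite[\S3]{STdual}, this space has no higher $\lie$-cohomology. Its invariants are the locally constant functions, which form a space of countable dimension. Finally, $H_i(\lie,-)\cong H^{3-i}(\lie,-)$.
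\end{proof}

\begin{prop}\label{dR}
Let $A$ be a quotient of $R[1/p]$ isomorphic to $L$ or to $L[\epsilon]/\epsilon^2$. If $A$ acts faithfully on $\Hom_K(V,\Pi(\rho_A))$, then $\rho_A$ is de Rham.
\end{prop}
\begin{proof}
Let $s$ be $1$ or $\epsilon$ respectively, so that every non-zero ideal of $A$ contains $s$. Put $\Pi=\Pi(\rho_A)$, let $D$ be as in (C5), and put $\overline D=D/JD$.

\emph{Step 1: $s\overline D\neq0$.} Suppose otherwise. Then $s$ also kills $g_0D/Jg_0D$. As $W$ is self-dual under $\lie$, it follows that $s$ kills $H_0(\lie,(D\boxtimes\PP^1)\otimes W)$. By \eqref{sheaf}, $sH_0(\lie,(\Pi^\an)^*\otimes W)$ lies in the image of $H_1(\lie,(\Pi')^\an\otimes W)$. By Lemma \ref{countable} its dimension is at most countable.

The space $\pi=\Hom_\lie(W,\Pi^\an)$ is closed in $\Pi^\an\otimes W^*$, hence of compact type. Its dimension is at most countable, so the Banach spaces of which it is the inductive limit are finite dimensional. Thus every linear form on $\pi$ is continuous. By Hahn--Banach, $H_0(\lie,(\Pi^\an)^*\otimes W)$ maps onto the full algebraic dual $\pi^*$. Hence $s\pi^*\cong(s\pi)^*$ has at most countable dimension, which forces $s\pi$ to be finite dimensional. The image $\Pi_0$ of $s\pi\otimes W$ in $\Pi$ is then a small subrepresentation. So $s\Hom_K(V,\Pi)\subset\Hom_K(V,\Pi_0)=0$, against the hypothesis.

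\emph{Step 2: the action of $u^-$.} After a twist by a power of $\varepsilon$ we may assume that $b=1$. Then $\zeta^{-1}$ has weight $n-1$, so $h=2\nabla+1-n$ on $D$, where $\nabla$ is the derivative of the action of $\Gamma$. The Casimir operator $C=(h-1)^2+4u^+u^-$ is continuous on $D$ and commutes with $A$, $\varphi$, $\Gamma$ and $1+X$. Laurent polynomials are dense in the Robba ring, so $C$ is an endomorphism of the $(\varphi,\Gamma)$-module $D$. It therefore lies in $\End_{A[\GQ]}(\rho_A)=A$. Since $C-n^2$ kills $\overline D$, Step 1 gives $C=n^2$ on $D$. In other words,
\begin{equation}\label{casimir}
t\,u^-=-\nabla(\nabla-n)\quad\text{on }D.
\end{equation}

\emph{Step 3: the obstruction to being de Rham.} For large $l$ let $D_l=D^+_{\mathrm{dif},l}$ be the completion of $D$ at the primitive $p^l$-th roots of unity. It is free of rank two over $A_l\br t$, where $A_l=A\otimes_{\Qp}\Qp(\mu_{p^l})$. Recall that
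\begin{equation}\label{product}
D/t^{n+1}=\varinjlim_j\prod_{l\ge j}D_l/t^{n+1},
\end{equation}
and that $\rho_A\otimes\zeta^{-1}$, or equivalently $\rho_A$, is de Rham as soon as some $D_l[1/t]$ has a basis killed by $\nabla$; see \cite[\S5]{Ber}.

By \eqref{casimir}, $\nabla/n$ is idempotent on $D_l/t$. Its trace is $1$, because the determinant $\varepsilon\zeta^{-1}$ has weight $n$. So the generalized eigenspaces $E_0$ and $E_n$ of $\nabla$ on $D_l/t^{n+1}$, for the eigenvalues $0$ and $n$, have $A_l$-bases of the form $\{e_1\}$ and $\{t^ne_1,e_2\}$. Moreover $(\nabla-n)E_n=\mathfrak b\,t^nE_0$ for a $\Gamma$-stable ideal $\mathfrak b$ of $A_l$. If $\mathfrak b=0$, then $e_1$ and $e_2$ lift to eigenvectors in $D_l$, since $\nabla$ and $\nabla-n$ are bijective on $t^{n+1}D_l$. In that case $e_1,t^{-n}e_2$ is a basis killed by $\nabla$.

Suppose that $\rho_A$ is not de Rham. Then $\mathfrak b\ne0$ for all large $l$, and $s\in\mathfrak b$ by Galois descent. By \eqref{product}, for every $v\in D$ with $\nabla v\in t^{n+1}D$ there is $v'\in D$ with
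\[
(\nabla-n)v'\equiv st^nv\pmod{t^{n+1}D}.
\]
Applying $\nabla$ and using \eqref{casimir}, we get $u^-v'\equiv-ns\,t^{n-1}v\pmod{t^nD}$.

Now $\overline D$ is a quotient of $D/t^n$, and it is a direct sum of copies of $W$. On it $\nabla$ has eigenvalues $0,\dots,n-1$. Hence $v'$ maps to zero in $\overline D$, and therefore so does $st^{n-1}v$. Every element of $\Ker(\nabla|\overline D)$ comes from such a $v$, because $\nabla$ is annihilated on $D/t^{n+1}$ by a polynomial with $0$ as a simple root. This kernel is the lowest weight space of $\overline D$. It generates $\overline D$, and $t^{n-1}$ is injective on it. Thus $s\overline D=0$, contradicting Step 1.
\end{proof}

We recall a consequence of the dimension formulas of Bloch and Kato \cite[\S3]{BK}.
\begin{itemize}
\item[(BK)] Let $0\to\delta_2\to\trho\to\delta_1\to0$ be a non-split extension of de Rham characters of distinct weights. Then $\trho$ is de Rham if and only if $\delta_2$ has the larger weight. If this holds and $\delta_2\ne\delta_1\varepsilon$, then $\trho$ is potentially crystalline.
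\end{itemize}

\begin{prop}\label{points}
The dimension of $\kappa(\nn)\otimes_RM_0(V)$ over $\kappa(\nn)$ is $1$ if $\nn$ is of type $V$, and $0$ otherwise.
\end{prop}
\begin{proof}
Enlarging $L$, we may assume that $\kappa(\nn)=L$ and that $\rho_\nn$ is reducible or absolutely irreducible. By Lemma \ref{fibre} we have to compute $\Hom_K(V,\Pi(\rho_\nn))$. In the irreducible case the answer is given by (C4) and Henniart's theorem.

Otherwise there is an extension $0\to\delta_2\to\rho_\nn\to\delta_1\to0$, which is non-split because $\End_{\GQ}(\rho)=k$. Put $\Pi_1=\Ind_B^G(\delta_1\otimes\delta_2\varepsilon^{-1})$ and $\Pi_2=\Ind_B^G(\delta_2\otimes\delta_1\varepsilon^{-1})$. By (C1), (C2) and Lemma \ref{small} there is an exact sequence
\[
0\to\Hom_K(V,\Pi_1)\to\Hom_K(V,\Pi(\rho_\nn))\to\Hom_K(V,\Pi_2).
\]
A map from $V=V_{\mathrm{sm}}\otimes W$ to a character of the torus which is equivariant under $B\cap K$ factors through $V_{\mathrm{sm}}\otimes W/u^+W$. So Frobenius reciprocity gives
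\[
\Hom_K(V,\Pi_1)=\Hom_{B\cap K}(V_{\mathrm{sm}},\delta_1\varepsilon^{-a}\otimes\delta_2\varepsilon^{-b}).
\]
By Henniart's theorem this is a line if $\delta_1\varepsilon^{-a}\oplus\delta_2\varepsilon^{-b}$ restricts to $\tau$ on inertia, and it is zero otherwise. By (BK) this condition says exactly that $\nn$ is of type $V$. Note here that if the condition holds and $\delta_2=\delta_1\varepsilon$, then $\dim V>1$ forces $V=\sigma(\mathbf w,\tau)$.

It remains to see that the last arrow is zero. If its source is non-zero, then $\rho_\nn$ is de Rham by Proposition \ref{dR}. If its target is non-zero, then $\delta_2$ has weight $a$ and $\delta_1$ has weight $b$. By (BK) these cannot both happen.
\end{proof}

\subsection{Tangent spaces}
The next lemma is standard; compare \cite[Prop.~1.3]{DosExt} and the discussion preceding it.

\begin{lem}\label{galois}
\begin{itemize}
\item[(i)] The ring $R_\nn$ is regular of dimension $3$, with tangent space $H^1(\GQ,\ad^0\rho_\nn)$, except for finitely many $\nn$. For none of the exceptions is $\rho_\nn$ de Rham.
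\item[(ii)] For all but finitely many $\nn$ of type $V$, the subspace $H^1_g(\GQ,\ad^0\rho_\nn)$ of de Rham deformations is a line.
\end{itemize}
\end{lem}
\begin{proof}
Since $\End_{\GQ}(\rho)=k$, any two lattices in $\rho_\nn$ with reduction $\rho$ are homothetic. So the isomorphism class of $\rho_\nn$ determines $\nn$.

The completion of $R^\psi[1/p]$ at $\nn$ is the deformation ring of $\rho_\nn$ with determinant $\psi$ \cite[\S2.3]{KisMod}. By local duality and the Euler characteristic formula, it is regular of dimension $3$ unless there is a non-zero map $\rho_\nn\to\rho_\nn\otimes\varepsilon$. When it is regular, $R^\psi[1/p]$ and $R[1/p]$ agree at $\nn$. A non-zero map as above has rank one, as one sees from determinants. It exhibits $\rho_\nn$ as a non-split extension $0\to\delta\to\rho_\nn\to\delta\varepsilon\to0$ with $\delta^2\varepsilon=\psi$. There are finitely many of these, because $H^1(\GQ,\varepsilon^{-1})$ is a line. By (BK) they are not de Rham.

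For (ii), the formula of \cite[\S3]{BK} reads
\[
\dim H^1_g(\GQ,\ad^0\rho_\nn)=1+\dim D_{\mathrm{cris}}(\ad^0\rho_\nn\otimes\varepsilon)^{\varphi=1}.
\]
A non-zero element of the last space is a nilpotent endomorphism $f$ of $D_{\mathrm{pst}}(\rho_\nn)$ which commutes with inertia and monodromy and satisfies $\varphi f=pf\varphi$. Then $\tau$ is scalar, so after a fixed twist $\rho_\nn$ is semi-stable, with Frobenius eigenvalues $\alpha$ and $p\alpha$. The monodromy operator goes between the two eigenlines in the direction opposite to $f$. As it commutes with $f$, it vanishes. Now $\psi$ determines $\alpha^2$, and for each $\alpha$ there are at most three filtrations up to isomorphism. This leaves finitely many $\nn$.
\end{proof}

\section{Input in characteristic $p$}\label{input}

If $\rho$ is reducible, we write it as a non-split extension $0\to\chi_2\to\rho\to\chi_1\to0$, where $\chi_1\ne\chi_2$. Let $\WW(\rho)$ be the set of those $\sigma_{r,m}$ for which
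\[
\rho|_{\IQ}\cong\omega^m\otimes(\omega_2^{r+1}\oplus\omega_2^{p(r+1)}),\quad\text{or}\quad \chi_1|_{\IQ}=\omega^m\text{ and }\chi_2|_{\IQ}=\omega^{m+r+1},
\]
according as $\rho$ is irreducible or not.

Suppose that $\rho$ is reducible. Put $S=(R^\psi/\varpi)\br x$ and $\chi_x=\chi_1\mu_{1+x}$. Let $Q$ be the module of $\GQ$-coinvariants of $\rho_S\otimes\chi_x^{-1}$. It is cyclic by Nakayama's lemma, and we regard it as a quotient ring of $S$.

\begin{lem}\label{ordinary}
The map $R^\psi\to Q$ is onto. If $\rho$ is generic, then $Q=k\br x$. If $\rho$ is non-generic, then $Q\cong k\br{x,y}/(xy)$ in the peu ramifi\'e case and $Q\cong k\br{x,y}/(x)$ in the tr\`es ramifi\'e case. In both cases $Q/(x)$ is the completion at $\rho$ of the projective line of extensions of $\Eins$ by $\omega$.
\end{lem}
\begin{proof}
A local map from $S$ to an artinian ring $A$ factors through $Q$ exactly when $\rho_A$ surjects onto $A(\chi_x)$, and the surjection is then unique up to a unit. Choose a lift $g$ of geometric Frobenius with $\chi_1(g)\ne\chi_2(g)$. Then $\chi_1(g)(1+x)$ is a residually simple root of the characteristic polynomial of $\rho_Q(g)$. By Hensel's lemma it lies in the image of $R^\psi$, which proves surjectivity.

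Thus the $k\br x$-algebra $Q$ classifies lifts of the extension class of $\rho$ to $H^1(\GQ,A(\chi_x^{-2}\det\rho))$, up to units. As $\chi_1\ne\chi_2$, this cohomology is computed for all $A$ by base change from a minimal complex $k\br x^d\to k\br x^{d-1}$ in degrees $1$ and $2$, where $d=\dim H^1(\GQ,\chi_2\chi_1^{-1})$. So $Q$ is the completion at $\rho$ of the subscheme of $\PP^{d-1}_{k\br x}$ cut out by the differential.

For generic $\rho$ we have $d=1$. Otherwise $d=2$, and by local duality the cokernel of the differential is $k\br x/((1+x)^2-1)=k$. In suitable bases the differential is then $(c_1,c_2)\mapsto xc_1$. The classes with $c_1=0$ are those which lift to $k[x]/x^2$, that is, those whose cup product with the unramified line of $H^1(\GQ,k)$ vanishes. These are the peu ramifi\'e classes.
\end{proof}

\begin{prop}\label{weights}
If $\sigma\notin\WW(\rho)$, then $M_0(\sigma)=0$. If $\sigma\in\WW(\rho)$, then $M_0(\sigma)$ is a cyclic $R$-module, so it may be viewed as a quotient ring of $R^\psi$. This ring is a quotient of $k\br T$ if $\rho$ is irreducible, and of $Q$ if $\rho$ is reducible. In particular, \textup{(D)} holds.
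\end{prop}
\begin{proof}
Suppose that $M=M_0(\sigma)$ is non-zero. Then $\sigma$ has central character $\zeta\bmod\varpi$, and
\[
M^\vee=\Hom_K(\sigma,N^\vee)=\Hom_G(\cInd_{KZ}^G\sigma,N^\vee).
\]
So $T$ acts on the finitely generated $R$-module $M$. After enlarging $k$ we have $M=\bigoplus_\lambda M_\lambda$, with $T-\lambda$ topologically nilpotent on $M_\lambda$. By Proposition \ref{family}(ii), $\cV$ gives $R[T]$-linear injections
\begin{equation}\label{inject}
(M/(T-\lambda)^j)^\vee=\Hom_G(\pi_j(\sigma,\lambda),N^\vee)\hookrightarrow\Hom^{\mathrm{cont}}_{\OO[\GQ]}\bigl(\rho_R,\cV(\pi_j(\sigma,\lambda)^\vee)\bigr).
\end{equation}
Take $j=1$ and pass to $\mm$-torsion. If $M_\lambda\ne0$, we find that $\cV(\pi_1(\sigma,\lambda)^\vee)$ is the cosocle of $\rho$. By (C3) this implies $\sigma\in\WW(\rho)$ and determines $\lambda$. Hence $M=M_\lambda$.

If $\rho$ is reducible, then $\lambda\ne0$. Let $x$ act by $\lambda T^{-1}-1$. By (C3), the dual of \eqref{inject} makes $M/x^j$ a quotient of the $S$-module $Q/x^j$ for every $j$. So $M$ is a quotient of $Q$.

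If $\rho$ is irreducible, then $\lambda=0$, and $M/T$ is a quotient of the coinvariants of $\rho_R\otimes\rho^*$. These form a cyclic module, which we identify with a quotient ring $A$ of $R$. The tautological map $\rho_A\to A\otimes_k\rho$ is non-zero modulo $\mm$, hence an isomorphism. So $\rho_A$ is the trivial deformation, and $A=k$. Thus $M$ is cyclic over $k\br T$.

Next, $M/\mm M$ is dual to $\Hom_K(\sigma,\beta_0)$, on which $T$ is nilpotent. The copies of $\sigma$ in $\beta_0$ therefore generate a representation all of whose constituents are $\pi_1(\sigma,0)$. As $\cV(\beta_0^\vee)=\rho$, this representation is $\pi_1(\sigma,0)$ itself. By (C3), $M/\mm M$ is a line. So $M$ is cyclic over both $R$ and $k\br T$. Since the two actions commute, the two rings have the same image in $\End(M)$.
\end{proof}

\begin{lem}\label{steinberg}
The $R$-module $M_0(\sigma_{0,m})$ is a quotient of $M_0(\sigma_{p-1,m})$.
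\end{lem}
\begin{proof}
Let $v\in N^\vee[\varpi]$ transform under $K$ by $\det^m$. Then $g_0v$ transforms in the same way under the Iwahori subgroup $I$, so it defines a $K$-map from $\Ind_I^K\det^m=\sigma_{0,m}\oplus\sigma_{p-1,m}$ to $N^\vee$. If this map kills the second summand, then $\SL_2(\Zp)$ fixes both $v$ and $g_0v$. Hence $\SL_2(\Qp)$ fixes $v$, and $v=0$. We have thus embedded $\Hom_K(\sigma_{0,m},N^\vee)$ into $\Hom_K(\sigma_{p-1,m},N^\vee)$, $R$-linearly.
\end{proof}

\section{Proof of the theorem}\label{conj}

We define $z(\sigma,\rho)$ to be the cycle $z(\sigma)$ of \eqref{defz}. By Remark \ref{twist} it does not depend on $\psi$. If the central character of $\sigma$ is not $\zeta\bmod\varpi$, then all $M_i(\sigma)$ vanish and $\sigma\notin\WW(\rho)$, so we ignore such $\sigma$. We abbreviate $z_1(R(V)/\varpi)$ to $\mathcal Z(V)$.

\begin{thm}\label{big}
If $\dim V>1$, then parts \textup{(i)} and \textup{(ii)} of Theorem \ref{main} hold for $V$, and so does the inequality in \eqref{key}.
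\end{thm}
\begin{proof}
We apply Theorem \ref{formal}. By Proposition \ref{points}, $\Sigma$ is the set of $\nn$ of type $V$. Condition (D) is Proposition \ref{weights}, and (a) follows from Lemmas \ref{fibre} and \ref{galois}(i).

For (b), let $\nn\in\Sigma$. We may assume that $\kappa(\nn)=L$. By Proposition \ref{points}, $M_0(V)_\nn\cong R_\nn/\mathfrak a$ for some ideal $\mathfrak a$. A non-zero tangent vector of this ring is a surjection onto $A=L[\epsilon]/\epsilon^2$, and then $A\otimes_RM_0(V)\cong A$. By Lemma \ref{fibre} and Proposition \ref{dR}, $\rho_A$ is de Rham. So the tangent space lies in $H^1_g(\GQ,\ad^0\rho_\nn)$, and Lemma \ref{galois}(ii) gives (b).
\end{proof}

It remains to compute the $z(\sigma)$ and to treat one dimensional $V$. If $\dim\sigma>1$, Theorem \ref{big} gives
\begin{equation}\label{first}
0\le\mathcal Z(\tilde\sigma)=z(\sigma)\le z_1(M_0(\sigma)).
\end{equation}
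To reach the characters we use $V_m=\sigma((0,1),\tau_m)$, where $\tau_m$ is the Teichm\"uller lift of $\omega^m\otimes(\omega_2^{p-1}\oplus\omega_2^{1-p})$. This is a cuspidal representation of $\GL_2(\mathbb F_p)$, and its reduction has constituents $\sigma_{0,m}$ and $\sigma'_m=\sigma_{p-3,m+1}$ \cite[Lem.~3.1.1]{CDT}. Hence
\begin{equation}\label{second}
0\le\mathcal Z(V_m)=z(\sigma_{0,m})+z(\sigma'_m)\le z_1(M_0(\sigma_{0,m}))+z_1(M_0(\sigma'_m)).
\end{equation}
By inspection, at most one of $\sigma_{0,m}$ and $\sigma'_m$ lies in $\WW(\rho)$. From Savitt's calculations \cite[Thm.~1.4]{Sav}, with $i=p-1$, we take only the following existence statement.
\begin{itemize}
\item[(S)] If one of them lies in $\WW(\rho)$, and $\rho$ is generic or peu ramifi\'e, then $\rho$ has a lift of type $V_m$ for some $\psi$.
\end{itemize}

If $\dim V=1$, then $\mathbf w=(a,a+1)$, $\tau$ is scalar and $V=\sigma^{\cris}(\mathbf w,\tau)$. We then put $V'=\sigma(\mathbf w,\tau)$. The reductions of $V$ and $V'$ are $\sigma_{0,m}$ and $\sigma_{p-1,m}$ for some $m$. By weak admissibility, a representation of type $V'$ which is not of type $V$ has the form $\mat\varepsilon*01\otimes\delta$.

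\subsection{Generic case}

\begin{prop}\label{generic}
Let $\rho$ be generic. Then $z(\sigma)$ is the cycle of a regular curve if $\sigma\in\WW(\rho)$, and is zero otherwise. Parts \textup{(i)} and \textup{(ii)} of Theorem \ref{main} hold for all $V$.
\end{prop}
\begin{proof}
By Proposition \ref{weights} and Lemma \ref{ordinary}, $z_1(M_0(\sigma))$ is zero for $\sigma\notin\WW(\rho)$, and is zero or the cycle of a regular curve for $\sigma\in\WW(\rho)$.

If $\sigma=\sigma_{r,m}\in\WW(\rho)$, then $\rho$ has a lift of type $\tilde\sigma$ for some $\psi$. For irreducible $\rho$, induce a suitable crystalline character of $G_{\mathbb Q_{p^2}}$ with weights $m$ and $m+r+1$. For reducible $\rho$, lift $\chi_1$ and $\chi_2$ to crystalline characters of these weights. The extension class lifts because $H^2(\GQ,\chi_2\chi_1^{-1})=0$, and (BK) applies. Now \eqref{first} proves the first assertion for $\dim\sigma>1$, with $z(\sigma)=z_1(M_0(\sigma))$. Then \eqref{second} and (S) prove it in the same way for $\sigma_{0,m}$.

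Let $\dim V=1$. Since $\rho$ is generic, $V$ and $V'$ have the same points, so we take $R(V)=R(V')$. Thus $\mathcal Z(V)=z(\sigma_{p-1,m})$. The set $\WW(\rho)$ contains both or neither of $\sigma_{0,m}$ and $\sigma_{p-1,m}$, so Lemma \ref{steinberg} shows that this cycle equals $z(\sigma_{0,m})$.
\end{proof}

\subsection{Non-generic case}

Here $\WW(\rho)=\{\Eins,\st\}$, where $\st=\sigma_{p-1,0}$. By Lemma \ref{ordinary}, $z_1(Q)=C_\st+C_\fl$. Here $C_\st$ is the regular curve $x=0$. The cycle $C_\fl$ is the regular curve $y=0$ if $\rho$ is peu ramifi\'e, and is zero otherwise.

\begin{prop}\label{nongeneric}
Let $\rho$ be non-generic. Then $z(\Eins)=C_\fl$ and $z(\st)=C_\st+C_\fl$, and all other $z(\sigma)$ vanish. Parts \textup{(i)} and \textup{(ii)} of Theorem \ref{main} hold for all $V$.
\end{prop}
\begin{proof}
No $\sigma'_m$ lies in $\WW(\rho)$. So \eqref{first}, \eqref{second} and Proposition \ref{weights} give the vanishing. They also show that $z(\st)$ and $z(\Eins)=\mathcal Z(V_0)$ are at most $C_\st+C_\fl$.

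We claim that $C_\st$ does not occur in $\mathcal Z(V_0)$. Otherwise $A=Q/(x,y^2)$ is a quotient of $R(V_0)$. As in the proof of Proposition \ref{family}, $\rho_A$ is then a quotient of a lattice in a finite sum of representations of type $V_0$. These become crystalline with weights $0,1$ over a tame extension $F$ of $\Qp$, say of ramification index $e$. By \cite{BrGr}, $\rho_A|_{G_F}$ comes from a finite flat group scheme killed by $p$. By Fontaine's bound \cite{Fon}, the upper ramification groups $G_F^\nu$ act trivially for $\nu>ep/(p-1)-1$. On the other hand, the two coefficients of the extension class of $\rho_A$ span $H^1(\GQ,\omega)=\Qp^\times\otimes k$. So the splitting field of $\rho_A$ contains $\Qp(\mu_p,p^{1/p})$. The group $G_F^{ep/(p-1)}=\GQ^{p/(p-1)}$ acts non-trivially on this field. This proves the claim, and (S) now gives $z(\Eins)=C_\fl$.

Let $\dim V=1$. If the reduction of $V$ is not $\Eins$, then $R(V')=0$ and we take $R(V)=0$. Otherwise the lifts of type $V$ are, up to a twist, the flat deformations of $\rho$ with fixed determinant. By Fontaine--Laffaille theory (see \cite[\S2.4.1]{CHT} and \cite[\S2.8]{Ser}) they are the points of a ring $R(V)$, which is a power series ring in one variable over $\OO$ if $\rho$ is peu ramifi\'e, and is zero otherwise.

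Let $\delta\equiv1\pmod\varpi$ satisfy $\delta^2\varepsilon=\psi$. The deformations $\mat\varepsilon*01\otimes\delta$ are parametrized by the completion $\OO\br y$ of the projective line of $H^1(\GQ,\OO(1))$ at $\rho$. The special fibre of this ring is $Q/(x)$, so it is a quotient of $R^\psi$. All its points are of type $V'$, and at most one is of type $V$. It is therefore a component of $\Spec R(V')$ different from $\Spec R(V)$. Hence
\[
C_\st+\mathcal Z(V)\le\mathcal Z(V')=z(\st)\le C_\st+C_\fl.
\]
As $\mathcal Z(V)\ne0$ in the peu ramifi\'e case, both inequalities are equalities.
\end{proof}

\subsection{The atome automorphe}

We recall what we need about $\beta$ from its construction in \cite[\S VII.4]{Col}. It has finite length, its socle is irreducible and infinite dimensional, and $\cV(\beta^\vee)\cong\rho$. In the non-generic case the socle is the Steinberg representation $\Sp$. The extensions $0\to\Sp\to E_\phi\to\Eins\to0$ are classified by $\phi\in\Hom(\Qp^\times,k)$, and by its definition $E_\phi$ splits over $K$ when $\phi$ is unramified. The representation $\beta$ is an extension of an irreducible principal series by $E_\phi$, where $\phi\ne0$ is orthogonal to the class of $\rho$. So $\phi$ is unramified exactly when $\rho$ is peu ramifi\'e.

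Propositions \ref{generic} and \ref{nongeneric} reduce part (iii) of Theorem \ref{main} to the following lemma.

\begin{lem}
We have $\Hom_K(\sigma,\beta)\ne0$ if and only if $\sigma\in\WW(\rho)$, with one exception: $\Hom_K(\Eins,\beta)=0$ if $\rho$ is non-generic and tr\`es ramifi\'e.
\end{lem}
\begin{proof}
After enlarging $k$, the space $\Hom_K(\sigma,\beta)$ is non-zero exactly when there is a non-zero map $\pi_1(\sigma,\lambda)\to\beta$ for some $\lambda$. Such a map is not killed by $\cV$. So $\cV(\pi_1(\sigma,\lambda)^\vee)$ is the cosocle of $\rho$, and $\sigma\in\WW(\rho)$.

Conversely, let $\sigma\in\WW(\rho)$, and choose $\lambda$ so that $\cV(\pi_1(\sigma,\lambda)^\vee)$ is this cosocle. If $\rho$ is generic, then $\pi_1(\sigma,\lambda)$ is irreducible, and by (C1) it is isomorphic to the socle of $\beta$. If $\rho$ is non-generic, then $\st\subset\Sp\subset\beta$.

Finally, for non-generic $\rho$ and $\sigma=\Eins$ we have $\lambda=1$, and $\pi_1(\Eins,1)$ is a non-split extension of $\Eins$ by $\Sp$ \cite[Thm.~30]{BL}. A non-zero map from it to $\beta$ is therefore an isomorphism onto $E_\phi$. So $\beta^K\ne0$ for at most one line $k\phi$, and we have seen that the unramified line has this property.
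\end{proof}

\end{document}
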